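\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\usepackage[ruled,noend,noline,linesnumbered]{algorithm2e}

\newcommand{\eps}{\varepsilon}
\newcommand{\davg}{\overline{d}}
\newcommand{\dest}{\widetilde{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Simpler Erasure-Resilient Sublinear-Time Graph Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levi, Pallavoor, Raskhodnikova, and Varma showed how to test connectedness of a graph when an $\alpha$ fraction of its adjacency entries are adversarially erased. We give a short, self-contained proof of their main theorem, which treats $\alpha<\eps/2$ and is also the best bound known without erasures. The theorem contains three complexity bounds, originally obtained from three procedures and the work investment lemma. We obtain all three from one loop: sample a vertex $v$ and an integer $j\le L$, and, if $\deg(v)\le L/j$, search from $v$ for $(L/j)\deg(v)$ steps. The analysis counts the successful pairs $(v,j)$ by charging each edge to its endpoint of lower degree. We also give brief proofs of their threshold at $\alpha=\eps$ and of their upper bound for estimating the average degree, from which we remove a factor of $\log\log n$.
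\end{abstract}

\section{Introduction}\label{sec:intro}

The purpose of this paper is to simplify the basic sublinear-time algorithms for graphs with missing data. In the model of Levi, Pallavoor, Raskhodnikova, and Varma~\cite{LPRV22}, a graph is stored as adjacency lists, and an adversary hides up to an $\alpha$ fraction of the entries. An algorithm can still learn any degree, but a request for a neighbor may return a blank.

The central problem in~\cite{LPRV22} is to distinguish connected graphs from those that are $\eps$-far from connected. Levi et al.\ show that this can be done in time independent of the size of the graph when $\alpha<\eps$, and needs linear time when $\alpha=\eps$. Their main algorithmic result, for $\alpha<\eps/2$, improved on earlier testers~\cite{PR02,BRY14} even when $\alpha=0$, and its dependence on $\eps$ is optimal~\cite{PPRV26}. We prove this result in full, in about a page, using no probabilistic tool beyond Markov's inequality. We then turn to the threshold and to estimating the average degree.

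\subsection{The Model}\label{sec:model}

The definitions are those of~\cite{LPRV22}. Graphs are simple and undirected.

\begin{definition}[Partially erased graph; completion]
An \emph{$\alpha$-erased graph} $G$ is obtained from the adjacency lists of a graph by replacing at most an $\alpha$ fraction of the entries with the symbol $\bot$. Any graph whose lists can be obtained by filling in the erased entries is a \emph{completion} of $G$.
\end{definition}

The vertex set $V$, of size $n$, is known to the algorithm. We write $\deg(v)$ for the length of the list of $v$, and $\vol(C)=\sum_{v\in C}\deg(v)$ for $C\subseteq V$. All completions have $m=\vol(V)/2$ edges and average degree $\davg=2m/n$; we assume $m\ge1$. A \emph{degree query} returns $\deg(v)$, and a \emph{neighbor query} returns a specified entry of a specified list.

\begin{definition}[Erasure-resilient tester]
Let $\eps\in(0,1)$. An $\alpha$-erased graph is \emph{connected} if some completion is connected. It is \emph{$\eps$-far} from connected if every completion needs at least $\eps m$ edge modifications to become connected. An \emph{$\alpha$-erasure-resilient $\eps$-tester} is given $\alpha$ and $\eps$, and must accept graphs of the first kind and reject those of the second, each with probability at least $2/3$. It has \emph{1-sided error} if it never rejects a connected graph.
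\end{definition}

As usual, sampling, arithmetic, and checking whether a vertex has been visited take constant time. In asymptotic bounds, $\log x$ means $\max\{1,\log_2x\}$.

\subsection{Our Results}

\subsubsection{Testing Connectedness}

Our main contribution is a new proof of the following theorem, given in Section~\ref{sec:main}.

\begin{theorem}[{\cite[Theorem 1.4]{LPRV22}}]\label{thm:main}
Let $\eps<2/\davg$ and $\alpha\in[0,\eps/2)$, and set $\delta=\eps-2\alpha$. Connectedness has an $\alpha$-erasure-resilient $\eps$-tester with 1-sided error whose worst-case query and time complexity is
\[
O\Big(\min\Big\{\frac{1}{(\delta\davg)^2},\ \frac1\delta\log\frac1{\delta\davg}\Big\}\Big)\ \text{ if $\davg$ is known,}
\qquad\text{and}\qquad
O\Big(\frac1\delta\log\frac1\delta\Big)\ \text{ if it is not.}
\]
\end{theorem}

The proof in~\cite{LPRV22} runs breadth-first search (BFS) from random vertices at geometrically increasing scales, with a different number of repetitions at each scale. It has two stopping rules, one for each term of the minimum. Each rule has its own notion of the quality of a vertex, which is fed into the work investment lemma of~\cite{BRY14}. A third procedure handles unknown $\davg$ by adding an outer loop that guesses the number of scales.

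We keep the idea from~\cite{LPRV22} of making the budget of a BFS proportional to the degree of its starting vertex. The new step is to \emph{skip the search when that degree exceeds the factor of proportionality}. A single rule then meets both terms of the minimum, and orienting the edges by degree shows that enough searches survive. The factor is drawn at random, so there is no schedule of scales, and the inequality $\lfloor x\rfloor\ge x-1$ is all that is needed in place of the work investment lemma. Since all iterations are identical, the tester just runs until its time is up and never has to guess $\davg$.

The next two theorems give the threshold at $\alpha=\eps$.

\begin{theorem}[{\cite[Theorem 1.5]{LPRV22}}]\label{thm:mid}
Let $\eps<2/\davg$ and $\alpha\in[0,\eps)$. When $\davg$ is known, connectedness has an $\alpha$-erasure-resilient $\eps$-tester with 1-sided error and query and time complexity
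$O\big(\min\big\{\frac{1}{((\eps-\alpha)\davg)^3},\frac{1}{(\eps-\alpha)^2\davg}\big\}\big)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{LPRV22}, there for $\eps\le1/7$}]\label{thm:lb}
For every $\eps\in(0,1)$, an $\eps$-erasure-resilient $\eps$-tester for connectedness needs $\Omega(n)$ queries on graphs with $m=\Theta(n)$.
\end{theorem}

For Theorem~\ref{thm:mid}, a parity check replaces the generalized witnesses of~\cite{LPRV22}. Theorem~\ref{thm:lb} is included for completeness; its proof is theirs, with the graphs adjusted to cover every $\eps$.

\subsubsection{Estimating the Average Degree}

The same orientation is used in Section~\ref{sec:degree} to prove the following.

\begin{theorem}\label{thm:degree}
Let $\alpha\in[0,1]$ and $\eps\in(0,1/2)$. Given an $\alpha$-erased graph with $\davg\ge1$, one can compute, in time $O(\sqrt n/\eps^4)$ and using only degree queries and uniformly random neighbor queries, a value $\dest$ such that, with probability at least $2/3$,
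\[(1-\eps)\davg<\dest<(1+\min\{2\alpha,1\}+\eps)\davg.\]
\end{theorem}

This implies~\cite[Theorem 1.7]{LPRV22}, where the bound is $O(\sqrt n\log\log n\cdot\poly(1/\eps))$. Our proof needs neither a cutoff for high degrees nor a search for a crude estimate of $\davg$.

\subsection{Related Work}

Testing connectedness by looking for small components goes back to Goldreich and Ron~\cite{GR02} for bounded-degree graphs and to Parnas and Ron~\cite{PR02} for general graphs. Erasure-resilient testing was introduced, for functions, by Dixit et al.~\cite{DRTV18}. The closest recent work is by Palit et al.~\cite{PPRV26}. Besides the lower bound mentioned above, they give a tester for $k$-edge-connectedness whose complexity for $k=1$ is the second term of the minimum in Theorem~\ref{thm:main}. It assumes no erasures and known $\davg$, and it also relies on work investment.

Randomly truncated BFS was used to estimate the number of components by Chazelle, Rubinfeld, and Trevisan~\cite{CRT05}, who also weight vertices by degree, and later by Berenbrink, Krayenhoff, and Mallmann-Trenn~\cite{BKM14}. Our random budget is a form of that idea, and it makes the same trade-off as Levin's work investment strategy (see~\cite{BRY14}). Ordering vertices by degree is a classical device of Chiba and Nishizeki~\cite{CN85}, and Fact~\ref{fact:orient} is standard (see, e.g., \cite{ES26}). We are not aware of an earlier use of it in testing connectedness.

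Estimation of the average degree was studied by Feige~\cite{Fei06}, Goldreich and Ron~\cite{GR08}, and Eden, Ron, and Seshadhri~\cite{ERS19}. Eden and Seshadhri~\cite{ES26} give a streamlined analysis without logarithmic factors when there are no erasures. In Section~\ref{sec:degree}, the estimator and its second moment bound come from~\cite{ERS19,ES26}, the treatment of $\bot$ from~\cite{LPRV22}, and the idea of taking the least of several averages from~\cite{Fei06}. We combine them by coupling each sample with a sample from a completion.

\section{Erasure-Resilient Testing of Connectedness}\label{sec:conn}

This section contains the proofs of Theorems~\ref{thm:main}--\ref{thm:lb}. A \emph{BFS with budget $B$} reads adjacency entries one at a time, follows the nonerased ones, and is cut off if it needs more than $B$ neighbor queries. It \emph{finishes} if it reads the entire list of every vertex it reaches. It makes one degree query per vertex reached.

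\subsection{\texorpdfstring{A Connectedness Tester for $\alpha<\eps/2$}{A Connectedness Tester for Small alpha}}\label{sec:main}

Our tester is Algorithm~\ref{alg:main}. We call an iteration of its loop a \emph{probe}. The \emph{cost} of a probe is one plus the number of its neighbor queries. Up to a constant factor, the cost bounds both the total number of queries and the running time.

\begin{algorithm}[ht]
\caption{Connectedness Tester for $\delta=\eps-2\alpha>0$}\label{alg:main}
\DontPrintSemicolon
\SetKwInOut{Input}{input}
\SetKwFor{Loop}{loop}{}{end}
\Input{$\delta$; optionally $\davg$; query access to an $\alpha$-erased graph $G$}
\BlankLine
Set $L\gets\lceil 8/(\delta\davg)\rceil$ if $\davg$ is known, and $L\gets\lceil 12/\delta\rceil$ otherwise.\;
Set $T\gets\min\{3L^2,\ 20\ln(eL)/\delta\}$.\;
\Loop{\textnormal{(stop and \textbf{accept} as soon as the total cost exceeds $3T$, even in mid-probe)}}{
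  Sample $v\in V$ and $j\in\{1,\dots,L\}$ uniformly and independently.\;
  \If{$\deg(v)\le L/j$}{
    Run a BFS from $v$ with budget $(L/j)\deg(v)$.\;
    \lIf{\textnormal{it finishes, sees no $\bot$, and reaches fewer than $n$ vertices}}{\textbf{reject}.}
  }
}
\end{algorithm}

Fix a completion $G'$ of $G$. Following~\cite{LPRV22}, call a component $C\ne V$ of $G'$ a \emph{witness} if none of its entries is erased in $G$. A BFS with budget at least $\vol(C)$ from any vertex of a witness $C$ causes rejection. Let $w$ be the number of witnesses.

\begin{claim}\label{clm:count}
If $G$ is $\eps$-far from connected, then $m\le w/\delta$ and $n\le 3w/\delta$. Consequently, both choices of $L$ satisfy $L\ge4n/w$.
\end{claim}

\begin{proof}
A graph with $c$ components can be connected by adding $c-1$ edges, so $G'$ has at least $\eps m+1$ components. At most $2\alpha m$ of them contain an erasure, so $w\ge\delta m$. Every isolated vertex is a witness, so $n\le w+2m\le 3w/\delta$. Thus $4n/w$ is at most $4n/(\delta m)=8/(\delta\davg)$ and at most $12/\delta$.
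\end{proof}

Order the vertices by degree, breaking ties by label, and denote this order by $\prec$. Let $d^+(v)$ be the number of neighbors $u$ of $v$ in $G'$ with $v\prec u$.

\begin{fact}\label{fact:orient}
If $C$ is a component of $G'$, then $\sum_{v\in C}d^+(v)=\vol(C)/2$, and $d^+(v)\deg(v)\le\vol(C)$ for all $v\in C$.
\end{fact}

\begin{proof}
The sum counts each edge of $C$ once. The $d^+(v)$ later neighbors of $v$ lie in $C$, and each has degree at least $\deg(v)$.
\end{proof}

\begin{lemma}\label{lem:probe}
If $G$ is $\eps$-far from connected, then a probe rejects with probability $p\ge w/(4n)$.
\end{lemma}

\begin{proof}
We show that each witness $C$ gives at least $L/2-|C|$ rejecting pairs $(v,j)$ with $v\in C$. If $C$ is an isolated vertex, all $L$ pairs reject. Otherwise, consider $v\in C$ and a positive integer $j\le L\,d^+(v)/\vol(C)$. Then $j\le L$, and Fact~\ref{fact:orient} and $d^+(v)\le\deg(v)$ give
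\[
\frac Lj\ \ge\ \frac{\vol(C)}{d^+(v)}\ \ge\ \max\Big\{\deg(v),\ \frac{\vol(C)}{\deg(v)}\Big\}.
\]
So the BFS is run, its budget is at least $\vol(C)$, and the probe rejects. The number of these pairs is
\[
\sum_{v\in C}\Big\lfloor\frac{L\,d^+(v)}{\vol(C)}\Big\rfloor\ \ge\ \frac L2-|C|.
\]
Witnesses are disjoint and $L\ge4n/w$, so at least $wL/2-n\ge wL/4$ of the $nL$ pairs reject.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} always stops within $O(T)$ queries and time. For each choice of $L$, this is the stated bound (recall that $\delta\davg<2$ and $\delta<1$). It rejects only after finding a nonempty proper subset of $V$ that no edge leaves in any completion, so it accepts every connected $G$.

Let $G$ be $\eps$-far from connected. A probe makes at most $(L/j)\deg(v)$ neighbor queries. It also makes at most $(L/j)^2$, since it makes none unless $\deg(v)\le L/j$. Averaging each bound over $v$ and $j$, we see that the expected cost $\mu$ of a probe satisfies
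\[
\mu\le1+L\sum_{j=1}^L\frac1{j^2}\le3L
\qquad\text{and}\qquad
\mu\le1+\davg\sum_{j=1}^L\frac1j\le1+\davg\ln(eL).
\]
Imagine running the loop with no limit on the total cost. The $i$th probe is reached with probability $(1-p)^{i-1}$, independently of its own random choices. Hence the expected total cost until rejection is $\sum_{i\ge1}(1-p)^{i-1}\mu=\mu/p$. By Lemma~\ref{lem:probe} and Claim~\ref{clm:count}, we have $1/p\le4n/w\le L$, and so
\[
\frac\mu p\le3L^2
\qquad\text{and}\qquad
\frac\mu p\le\frac{4n+8m\ln(eL)}{w}\le\frac{20\ln(eL)}{\delta}.
\]
That is, $\mu/p\le T$. By Markov's inequality, with probability at least $2/3$ the tester rejects at a total cost of at most $3T$.
\end{proof}

\subsection{\texorpdfstring{A Connectedness Tester for $\alpha<\eps$}{A Connectedness Tester for Intermediate alpha}}\label{sec:mid}

When $\alpha>\eps/2$, every component may contain an erasure. A single erasure, however, can be handled by parity.

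\begin{proof}[Proof of Theorem~\ref{thm:mid}]
Let $\gamma=\eps-\alpha$, $b=2/(\gamma\davg)=n/(\gamma m)>1$, and $B=\min\{16b^2,8/\gamma\}$. The tester runs a BFS with budget $B$ from each of $\ceil{4b}$ independent uniform vertices. It rejects if some BFS finishes having reached a set $R\ne V$ and read \emph{an even number of entries, at most one of them erased}. Otherwise it accepts. Its complexity is $O(bB)$, as required.

Suppose it rejects. In any completion, an edge leaving $R$ must occupy an erased entry in the lists of $R$, so there is at most one such edge. The number of edges leaving $R$ has the parity of $\vol(R)$, which is even. Hence there are none, and $G$ is not connected.

Now let $G$ be $\eps$-far from connected, and fix a completion. It has at least $\eps m+1$ components. At most $\alpha m$ of them contain two or more erasures, at most $\gamma m/4$ have more than $4b$ vertices, and at most $\gamma m/4$ have volume above $8/\gamma$. This leaves at least $\gamma m/2$ components $C$ with at most one erasure and with $\vol(C)\le B$. In such a $C$, let $v$ be the vertex whose name was erased, or any vertex if there is no erasure. A simple path from $v$ never uses an entry pointing to $v$. Thus a BFS from $v$ reaches exactly $C$ and reads $\vol(C)$ entries, an even number, so the tester rejects. Each sampled vertex is such a $v$ with probability at least $\gamma m/(2n)=1/(2b)$. Therefore the tester accepts with probability at most $e^{-2}<1/3$.
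\end{proof}

\subsection{\texorpdfstring{A Lower Bound for $\alpha=\eps$}{A Lower Bound at the Threshold}}\label{sec:lb}

As in~\cite{LPRV22}, we connect the graph through a hub that the tester is unlikely to find.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
For a large integer $M$, let $k=\lfloor\eps M\rfloor$. Take $2k$ disjoint paths with $M-k$ edges in total, allowing single-vertex paths. In each path, choose one vertex, its \emph{port}, and append $\bot$ to its list. Add two vertices $x$ and $y$, so that $n=M+k+2$.

In $G^-$, the lists of $x$ and $y$ are empty. The completions of $G^-$ are obtained by adding a perfect matching on the ports. Each has $M$ edges and $k+2$ components, so $G^-$ is $\eps$-far from connected. In $G^+$, the vertex $x$ lists $y$ and all the ports, and $y$ lists $x$. Filling every erasure with $x$ gives a tree with $M+k+1$ edges, so $G^+$ is connected. Both graphs have $2k\le2\eps M$ erasures, and hence are $\eps$-erased.

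Relabel both graphs by the same uniformly random permutation. Run a tester that makes $q\le n/10$ queries on both, with the same coins. The runs agree until $x$ or $y$ is queried, and until then neither occurs as an answer. Given any such history, the labels of $x$ and $y$ are uniform among the at least $n-2q$ labels that have not yet appeared. So the runs differ with probability at most $2q/(n-2q)\le1/4$. But the acceptance probabilities of a correct tester must differ by at least $1/3$.
\end{proof}

\section{Estimating the Average Degree}\label{sec:degree}

Here we prove Theorem~\ref{thm:degree}. Erasures can greatly increase the variance of the usual estimator, but they only push its value up. We therefore bound the lower tail in a completion, and use only the expectation for the upper tail.

A \emph{sample} $X$ is drawn as follows. Choose a uniform vertex $u$ and a uniform entry $v$ of its list. Set $X=2\deg(u)$ if $v=\bot$ or $u\prec v$. Set $X=0$ otherwise, or if the list is empty. This takes at most three queries. The algorithm draws $r=\ceil{6/\eps}$ batches of $s=\lceil 24r\sqrt n/\eps^2\rceil$ samples, all independent, and outputs the smallest batch average.

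\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The complexity is $O(rs)=O(\sqrt n/\eps^4)$. Fix a completion $G'$, and let $Y$ be the sample that the same random choices would give on $G'$. Then $Y\le X$. Each entry that gives a nonzero sample contributes $2/n$ to the expectation. There are $m$ such entries in $G'$ and at most $\min\{m+2\alpha m,2m\}$ in $G$. With $\beta=\min\{2\alpha,1\}$, we get
\[\E[Y]=\davg\qquad\text{and}\qquad\E[X]\le(1+\beta)\davg.\]

By Markov's inequality, a batch average is at least $(1+\beta+\eps)\davg$ with probability at most $(1+\beta)/(1+\beta+\eps)\le1-\eps/3$. This happens to all $r$ batches with probability at most $e^{-2}<1/6$.

By Fact~\ref{fact:orient}, $d^+(u)^2\le d^+(u)\deg(u)\le2m$. Since $\davg\ge1$,
\[
\E[Y^2]=\frac4n\sum_{u\in V}d^+(u)\deg(u)\le4\davg\sqrt{2m}\le4\sqrt n\cdot\davg^{\,2}.
\]
If a batch average is at most $(1-\eps)\davg$, then so is the average of the corresponding values of $Y$. By Chebyshev's inequality, this has probability at most $4\sqrt n/(s\eps^2)\le1/(6r)$. Thus it happens to some batch with probability at most $1/6$. Outside these two events, the output lies in the required interval.
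\end{proof}

\section{Conclusion and Open Questions}\label{sec:open}

A single probe, repeated until time runs out, gives all the bounds in the main theorem of~\cite{LPRV22}. We end with two questions that our proofs do not address.

\paragraph{More Erasures.} Lemma~\ref{lem:probe} uses the fact that a witness can be explored from any of its vertices, which can fail after one erasure. This accounts for the gap between Theorems~\ref{thm:main} and~\ref{thm:mid}. Levi et al.\ conjecture that a change in complexity at $\alpha=\eps/2$ is unavoidable.

\paragraph{Finer Bounds for the Average Degree.} Theorem~\ref{thm:degree} improves the bound stated in~\cite{LPRV22}, but the proof there has a better dependence on $\eps$, namely $\eps^{-5/2}$, and saves a factor of $\sqrt{\davg}$ on successful runs. Without erasures, $O\big(\eps^{-2}\sqrt{n/\davg}\big)$ queries suffice with probability $2/3$~\cite{ES26}. Can an equally simple algorithm match this bound in the presence of erasures?

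\end{document}
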